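\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.8in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\V{\mathbb{V}}
\def\W{\mathbb{W}}
\def\X{\mathbb{X}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}
\def\cQ{\mathcal{Q}}
\def\cP{\mathcal{P}}
\def\cC{\mathcal{C}}
\def\T{\mathcal{T}_\varepsilon}
\def\bu{\mathbf{u}}
\def\bz{\mathbf{z}}
\def\bb{\mathbf{b}}
\def\bd{\mathbf{d}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sym}{sym}

\begin{document}
\begin{center}
{\bf\large Coulomb friction on cracks in three dimensions:\\ well-posedness, homogenization via unfolding, and Dundurs' condition}
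\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study three-dimensional linear elasticity with Signorini contact and the local, unregularized Coulomb law on smooth curved cracks. In the main case the materials are isotropic near the cracks and their Dundurs parameter $\beta$ vanishes, as it does for a crack inside one isotropic material. We prove that the Duvaut--Lions iteration contracts below a friction threshold which depends neither on the load nor on the period of the structure. Hence there is exactly one solution of finite energy.

We then homogenize cracks distributed periodically in a thin soft layer or in the whole body. The unfolded solutions converge strongly, Coulomb's law holds in the limit cell, and the effective law is Lipschitz and strongly monotone. The condition $\beta=0$ is sharp: without it the unfolded limit can violate Coulomb's law, however small the friction is.
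\end{abstract}

\section{Introduction}
The homogenization of cracks with unilateral contact goes back to \cite{SP}. Friction with a given threshold (Tresca's law) was treated by periodic unfolding in \cite{CDO} for a periodic body, and by Griso, Migunova and Orlik \cite{GMO} for a thin periodic layer. Tresca's law is a substitute for Coulomb's law, whose threshold is proportional to the unknown pressure. Griso and Orlik \cite{GO} took up Coulomb's law on periodic cracks. They could not obtain compactness of the unfolded pressures, and they homogenized a problem regularized by a fourth-order term. An oscillating friction coefficient on the boundary of a half-plane was homogenized in \cite{BI1}.

The obstacle is already present for one crack. Duvaut and Lions \cite{DL} proposed to solve the Coulomb problem by iterating Tresca problems. The natural contraction estimate fails, because $v\mapsto|v|$ is not Lipschitz in $H^{1/2}$. Existence has been obtained by compactness, for small friction and regular loads in \cite{NJH,Ja,EJK}, and for large friction in two dimensions in \cite{BI2}. Uniqueness can fail for large friction \cite{Hi}. The published uniqueness results for three-dimensional bodies that we know of require either a condition on the unknown solution \cite{Re}, or a symmetry which separates the normal and tangential problems exactly. The classical example of the latter is a pair of half-spaces whose Dundurs parameter $\beta$ vanishes \cite{Du,Jo}.

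Here we show that the condition $\beta=0$, imposed only on the contact surface, governs both well-posedness and homogenization, without any symmetry. The cracks may be curved, and away from them the material may be anisotropic and merely measurable. Let $\mu$ be the friction coefficient. We find a constant $\kappa$, depending only on the cell, such that the following holds for $\mu\kappa<1$.
\begin{itemize}
\item Every load of finite energy has exactly one solution, and the Duvaut--Lions iteration converges with ratio $\mu\kappa$ (Theorem \ref{T-wp}). For small friction, uniqueness also holds for two separate bodies in contact (Corollary \ref{C-two}).
\item The unregularized problem can be homogenized, both in the layer of \cite{GMO} and in the periodic body of \cite{GO} (Theorem \ref{T-hom}). In the second case the error is $O(\sqrt\e)$ if the limit is in $H^2$ (Theorem \ref{T-err}).
\end{itemize}
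Any given $\mu$ is allowed if the crack in the cell is small enough (Remark \ref{R-small}). Conversely, if $\beta\neq0$ at one point of the crack, both conclusions fail for every small $\mu>0$ (Theorem \ref{T-neg} and Corollary \ref{C-iff}). The theorems are stated under conditions on a symbol, and they also cover classes of anisotropic materials.

The idea is to estimate the \emph{absolute value} of the difference of two pressures in $H^{-1/2}$. When $\beta=0$, the pressure is the reaction of a scalar obstacle problem with a maximum principle. The slip and the rest of the body enter this problem through a source term in $L^2$. Since the reaction increases with the source, the difference of two pressures is dominated by a positive distribution of controlled norm. Against a positive distribution, the pointwise inequality $\big||v_1|-|v_2|\big|\le|v_1-v_2|$ is enough. The comparison principle for obstacle problems is classical (see \cite{KS}); what is new is its use here. The resulting inequality is local to one cell. We combine it with the unfolding method \cite{CDG} and a monotonicity argument of the kind used by Tartar \cite{Ta}.

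Section 2 describes the cell, the materials and the two periodic structures. Section 3 contains the inequalities for the pressure, and Section 4 derives a compactness criterion from them. Section 5 solves the problem for fixed $\e$. Section 6 gives the limit problem, the error estimate and the necessity of the condition.

\subsection{Notations}
\begin{itemize}
\item $e(u)=\sym\nabla u$ is the strain and $\cR$ is the space of rigid displacements. The subscript $\Gamma$ on a Sobolev space means zero trace on $\Gamma$.
\item $\varphi\vee\psi$ and $\varphi\wedge\psi$ are the pointwise maximum and minimum. A linear form is non-negative if it is so on non-negative functions.
\item For two objects indexed by $1,2$ we write $\delta u=u_1-u_2$, $\delta p=p_1-p_2$, and so on.
\item The constants $c,C>0$ may depend on the geometry, the materials and $\mu$, but not on $\e$.
\end{itemize}

\section{Geometric statement of the problem}
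\subsection{The cracked cell}
Let $Y=(0,1)^3$. In the statements which do not involve periodicity, $Y$ may be any bounded Lipschitz domain of $\R^3$. Let $Y^-\Subset Y$ be an open set with $C^\infty$ boundary $\Sigma$, let $Y^+=Y\setminus\overline{Y^-}$, and let $n$ be the unit normal to $\Sigma$ pointing into $Y^+$. The crack $S$ is a non-empty open subset of $\Sigma$ with Lipschitz boundary. It may have several components. We assume that $Y\setminus\overline S$ is connected.

The elasticity tensor $a\in L^\infty(Y)$ has the usual symmetries and is uniformly positive definite on symmetric matrices. Near $\Sigma$ it is $C^\infty$ up to $\Sigma$ from each side. With $[u]=u^+-u^-$ the jump across $\Sigma$, set
$$\X=\big\{u\in H^1(Y\setminus\Sigma;\R^3)\;|\;[u]=0\text{ on }\Sigma\setminus S\big\},\qquad \X_0=\{u\in\X\;|\;u=0\text{ on }\partial Y\},$$
$$A(u,z)=\int_{Y\setminus\Sigma}a\,e(u):e(z)\,dy,\qquad |u|_A=A(u,u)^{1/2}.$$
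Let $H$ be the space of functions in $H^{1/2}(\Sigma)$ which vanish outside $S$. It is the closure of $C_c^\infty(S)$. The jumps of the fields of $\X$ lie in $H^3$, and $\||\zeta|\|_{H^{1/2}}\le C\|\zeta\|_{H^{1/2}}$ for $\zeta\in H^3$.

Let $r_u$ be the $L^2$ projection of $u\in\X$ on $\cR$. Korn's inequality in $Y^\pm$ and the connectedness of $Y\setminus\overline S$ give $\|u-r_u\|_{H^1}\le C|u|_A$. We use $|\cdot|_A$ as the norm of $\X/\cR$ and of $\X_0$. Fix a smooth function $\chi$ equal to $1$ near $\partial Y$ and to $0$ near $\Sigma$, and put $\cQ u=\chi(u-r_u)+r_u$. Then
\begin{equation}\label{Q}
\cQ u\in H^1(Y;\R^3),\qquad u-\cQ u\in\X_0,\qquad |\cQ u|_A+\|u-\cQ u\|_{H^1}\le C|u|_A .
\end{equation}

\subsection{The condition on the materials}
We use two standard facts of elliptic theory (see \cite{BM,HW}).
\begin{itemize}
\item[(E1)] A field in $H^1(Y;\R^3)$ in equilibrium with an $L^2$ body force and an $H^{1/2}$ surface force on $\Sigma$ is $H^2$ near $\Sigma$ on each side. If these forces vanish, it is $C^\infty$ up to $\Sigma$ on each side. The corresponding estimates hold.
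\item[(E2)] The Dirichlet-to-Neumann maps $\Lambda_\pm$ of $Y^\pm$ on $\Sigma$, with zero displacement on $\partial Y$, are classical pseudodifferential operators of order $1$. Their principal symbols $Z_\pm(y,k)$ are those of the tangent half-spaces with frozen coefficients. They are Hermitian and positive definite, and $Z_\pm(y,-k)=\overline{Z_\pm(y,k)}$.
\end{itemize}
For $U\in H^{1/2}(\Sigma;\R^3)$, let $DU$ minimize $|z|_A$ among the fields with $[z]=U$ and $z=0$ on $\partial Y$. It is $A$-orthogonal to $H^1_0(Y;\R^3)$. Define $\cS$ by $\la\cS U,U'\ra=A(DU,DU')$. Then $\cS=\Lambda_+(\Lambda_++\Lambda_-)^{-1}\Lambda_-$ has order $1$. In tangential and normal blocks its principal symbol is
$$Z=(Z_+^{-1}+Z_-^{-1})^{-1}=\begin{pmatrix}Z_{\tau\tau}&Z_{\tau n}\\ Z_{n\tau}&Z_{nn}\end{pmatrix}.$$
\emph{Except in Subsection \ref{S-neg}, we assume that for every $y\in S$}
\begin{itemize}
\item[(D)] $Z_{n\tau}(y,k)=0$ for all $k\ne0$,
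\item[(M)] the function $k\mapsto Z_{nn}(y,k)$ is convex.
\end{itemize}
Suppose that the materials on the two faces are isotropic, with shear moduli $G_\pm$ and Poisson ratios $\nu_\pm$. In the basis $(k/|k|,k^\perp/|k|,n)$, the Boussinesq--Cerruti formulas \cite{Jo} read
$$Z_\pm^{-1}=\frac1{G_\pm|k|}\begin{pmatrix}1-\nu_\pm&0&\pm i(\frac12-\nu_\pm)\\0&1&0\\ \mp i(\frac12-\nu_\pm)&0&1-\nu_\pm\end{pmatrix}.$$
So (D) is equivalent to
\begin{equation}\label{Dund}
\frac{1-2\nu_+}{G_+}=\frac{1-2\nu_-}{G_-}\quad\text{on }S,
\end{equation}
which is Dundurs' condition $\beta=0$. Then $Z_{nn}$ is a multiple of $|k|$, and (M) holds as well. In particular, (D) and (M) hold whenever $a$ is isotropic on $S$ and continuous across it.

\subsection{The two periodic structures}
\emph{The periodic body.} Here $\Omega$ is a bounded Lipschitz domain, clamped on a set $\Gamma\subset\partial\Omega$ of positive area. The cells are the cubes $\e(\xi+Y)\subset\Omega$ with $\xi\in\Z^3$, and $a_\e=a(\{x/\e\})$. We put $\cO=\Omega$ and
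$$\T z(x,y)=\e^{-1}z(\e\xi+\e y)\qquad\text{for $x$ in the cell $\xi$}.$$

\emph{The periodic layer.} Here $\Omega=\omega\times(-L,L)$, with $\omega$ a bounded Lipschitz domain of $\R^2$. We put $\Omega^b=\omega\times(-L,0)$ and $\Omega^a=\omega\times(0,L)$, and $\Gamma\subset\partial\Omega\cap\partial\Omega^b$ has positive area. The cells are the cubes $\e(\xi+Y)\subset\Omega$ with $\xi\in\Z^2\times\{0\}$. In the layer $\omega\times(0,\e)$ the tensor is $a_\e=\e\,a(\{x/\e\})$. Outside it, $a_\e$ is a fixed bounded and coercive elasticity tensor $a^0(x)$. We put $\cO=\omega$ and
$$\T z(x,y)=z(\e\xi+\e y)\qquad\text{for $x$ in the base of the cell $\xi$}.$$

In both cases $\T z=0$ for the remaining $x\in\cO$, and each cell carries the crack $\e(\xi+S)$. Let $\V_\e$ be the space of $H^1$ displacements of the cracked body which vanish on $\Gamma$. The unfolding operator has been scaled so that the elastic form is
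$$A_\e(u,z)=\int a_\e e(u):e(z)\,dx=\int_\cO A(\T u,\T z)\,dx+A'_\e(u,z),$$
where $A'_\e$ is the integral over the part of $\Omega$ outside the cells. We write $\|z\|_\e=A_\e(z,z)^{1/2}$. Applying $\cQ$ in each cell, and changing nothing elsewhere, defines $\cQ_\e z\in H^1_\Gamma(\Omega;\R^3)$. By \eqref{Q} and Korn's inequality (for the layer, \cite[Proposition 3.4]{GMO}),
\begin{equation}\label{Qe}
\|\cQ_\e z\|_\e+\|z\|_{L^2(\Omega)}\le C\|z\|_\e,\qquad\|z-\cQ_\e z\|_{L^2(\Omega)}\le C\sqrt\e\,\|z\|_\e .
\end{equation}

\section{Some inequalities related to the contact pressure}
\subsection{States of the cell}
The friction coefficient is a constant $\mu>0$. The gap is a measurable function $g:S\to[0,+\infty]$, and $K=\{\varphi\in H\;|\;\varphi\ge-g\text{ a.e. on }S\}$. No boundary condition on $\partial Y$ is imposed on the states defined below.

\begin{definition}
A field $u\in\X$ is an equilibrium state with load $\ell\in\X_0'$ if there is $R\in(H^3)'$ such that
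\begin{equation}\label{eq}
A(u,z)-\la\ell,z\ra=\la R,[z]\ra\qquad\forall z\in\X_0 .
\end{equation}
Write $[u]=v+wn$ and $R=q+pn$, with $v,q$ tangential. The state is a Signorini state if
\begin{equation}\label{sig}
w\in K,\qquad\la p,\varphi-w\ra\ge0\quad\forall\varphi\in K .
\end{equation}
It is a Coulomb state if in addition
\begin{equation}\label{cou}
\la q,\zeta-v\ra+\mu\la p,|\zeta|-|v|\ra\ge0\qquad\text{for all tangential }\zeta\in H^3 .
\end{equation}
\end{definition}

Conditions \eqref{sig}--\eqref{cou} are the usual weak form \cite{DL} of
$$w+g\ge0,\qquad p\ge0,\qquad p(w+g)=0,\qquad|q|\le\mu p,\qquad q\cdot v=-\mu p|v| .$$
All three notions are unchanged if a rigid displacement is added to $u$. By \eqref{eq} with $z=DU$, the reaction $R$ depends continuously on $(u,\ell)$. Hence the set of Coulomb states $(u,\ell)$ is closed under strong convergence.

We call a load \emph{regular} if it consists of a body force in $L^2(Y)$ and surface forces in $H^{1/2}$ on the two faces of $\Sigma$. The sum of their norms is denoted $\|\ell\|_{reg}$.

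\subsection{Splitting of the pressure}
\begin{lemma}\label{L-split}
There are a scalar product $\cE$ on $H$, equivalent to that of $H^{1/2}(\Sigma)$, and bounded linear maps $h:\X/\cR\to L^4(S)$ and $m:\X_0'\to H'$ with the following properties.
\begin{enumerate}
\item $\cE(\varphi\vee0,\varphi\wedge0)\ge0$ for all $\varphi\in H$.
\item Every equilibrium state satisfies $p=\cE w+h(u)+m(\ell)$ in $H'$, where $\cE w=\cE(w,\cdot)$.
\item $\|m(\ell)\|_{L^2(S)}\le C\|\ell\|_{reg}$ for regular loads.
\end{enumerate}
\end{lemma}

\begin{proof}
\noindent{\it Step 1. A formula for the reaction.} Let $u^\circ\in H^1(Y;\R^3)$ solve $\operatorname{div}(a\,e(u^\circ))=0$ in the uncracked domain $Y$, with $u^\circ=u$ on $\partial Y$. By (E1) and Green's formula,
\begin{equation}\label{green}
A(u^\circ,DU)=-\int_\Sigma\big(a\,e(u^\circ)n\big)\cdot U,\qquad\|a\,e(u^\circ)n\|_{C^r(\Sigma)}\le C_r|u|_A\quad\text{for all }r .
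\end{equation}
The field $u-D[u]-u^\circ$ is in $H^1_0(Y;\R^3)$, so it is $A$-orthogonal to $DU$. Taking $z=DU$ in \eqref{eq}, with $U\in H^3$, we get
\begin{equation}\label{R}
R=\cS[u]-a\,e(u^\circ)n-D^*\ell\qquad\text{on }S .
\end{equation}
Set $m(\ell)=-n\cdot D^*\ell$. If $\ell$ is regular, let $u_\ell\in H^1_0(Y;\R^3)$ be the solution of the uncracked problem with load $\ell$. By (E1), $A(u_\ell,z)-\la\ell,z\ra=\int_\Sigma R_\ell\cdot[z]$ for $z\in\X_0$, with $\|R_\ell\|_{L^2}\le C\|\ell\|_{reg}$. Since $A(u_\ell,DU)=0$, we have $D^*\ell=-R_\ell$. This proves 3.

\noindent{\it Step 2. The form $\cE$.} Work in a chart. Put $b(\alpha)=Z_{nn}(y,k_\alpha)$ with $k_\alpha=(\cos\alpha,\sin\alpha)$. This function is $\pi$-periodic, and
$$Z_{nn}(y,k)=\frac14\int_0^{2\pi}|k\cdot k_\alpha^\perp|\,(b+b'')(\alpha)\,d\alpha .$$
Indeed, on the unit circle both sides are $\pi$-periodic and have the same image under $1+d^2/d\alpha^2$. For $y\in S$, condition (M) says that $b+b''\ge0$. The inverse Fourier transform of $k\mapsto|k\cdot k_\alpha^\perp|$ is a non-positive measure away from the origin. Hence the operator $Z_{nn}(y,-i\nabla)$ has a kernel which is non-positive at $(y,y')$ whenever $y\in S$ and $y'\neq y$.

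Take functions $\theta_j\ge0$ supported in charts, with $\sum\theta_j^2=1$ on $\Sigma$, and set
$$\cE_0=\sum_j\theta_jZ_{nn}(y,-i\nabla)\theta_j,\qquad\cE=\tfrac12(\cE_0+\cE_0^*)+C_0 .$$
The principal symbol of $\cE$ is $Z_{nn}>0$. For $C_0$ large, $\cE$ is coercive on $H^{1/2}(\Sigma)$ by G\aa rding's inequality.

Let $\varphi\in C_c^\infty(S)$ and $t>0$. The functions $(\varphi-t)\vee0$ and $(\varphi+t)\wedge0$ have opposite signs and disjoint supports in $S$, so their $\cE$-product is non-negative. Let $t\to0$, and then use density and the continuity of $\varphi\mapsto\varphi\vee0$ in $H$. This proves 1.

\noindent{\it Step 3. The remainder.} Define, on $S$,
$$h(u)=(\cS_{nn}-\cE)w+\cS_{n\tau}v-\big(a\,e(u^\circ)n\big)\cdot n .$$
Then 2 follows from \eqref{R}. The operator $\cS_{nn}-\cE$ has order $0$. The operator $\cS_{n\tau}$ differs by an operator of order $0$ from $\sum_j\theta_jZ_{n\tau}(y,-i\nabla)\theta_j$, and the values of the latter vanish on $S$ by (D). So $h(u)$ is the restriction of a function whose $H^{1/2}(\Sigma)$ norm is at most $C|u|_A$. Finally, $H^{1/2}(\Sigma)\subset L^4(\Sigma)$.
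\end{proof}

From now on $H$ carries the norm given by $\cE$, and $H'$ the dual norm.

\subsection{An order estimate for the pressure}
For $f\in H'$, let $w\in K$ be the solution of the scalar obstacle problem $\la\cE w+f,\varphi-w\ra\ge0$ for all $\varphi\in K$. Denote its reaction by $P(f)=\cE w+f$.

\begin{lemma}\label{L-order}
For $f_1,f_2\in H'$,
\begin{equation}\label{firm}
\|P(f_1)-P(f_2)\|_{H'}^2\le\big\la P(f_1)-P(f_2),\cE^{-1}(f_1-f_2)\big\ra .
\end{equation}
In particular $P$ is $1$-Lipschitz. Moreover, for $f\in H'$, $h_1,h_2\in L^2(S)$ and $\varphi,\psi\in H$ with $|\varphi|\le\psi$,
\begin{equation}\label{order}
\big|\la P(f+h_1)-P(f+h_2),\varphi\ra\big|\le\big\||h_1-h_2|\big\|_{H'}\,\|\psi\|_H .
\end{equation}
\end{lemma}

\begin{proof}
Adding the two variational inequalities gives $\la\delta P,\delta w\ra\le0$. Since $\cE^{-1}\delta P=\delta w+\cE^{-1}\delta f$, we obtain \eqref{firm}.

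Next we show that $f_1\ge f_2$ implies $P(f_1)\ge P(f_2)$. For $\eta>0$ consider the penalized equations
$$\cE w_j^\eta+f_j=p_j^\eta,\qquad p_j^\eta=\eta^{-1}\big((-w_j^\eta-g)\vee0\big).$$
Test their difference with $\rho=\delta w^\eta\vee0$. By Lemma \ref{L-split}, $\cE(\delta w^\eta,\rho)\ge\|\rho\|_H^2$. Also $\la\delta f,\rho\ra\ge0$ and $\int_S\delta p^\eta\rho\le0$. Hence $\rho=0$. So $w_1^\eta\le w_2^\eta$, and therefore $p_1^\eta\ge p_2^\eta$. As $\eta\to0$, the penalized solutions converge weakly in $H$ to the solutions of the obstacle problems. Thus $p_j^\eta\rightharpoonup P(f_j)$, and the claim follows.

Now put
\begin{equation}\label{varpi}
\varpi=P(f+h_1\vee h_2)-P(f+h_1\wedge h_2).
\end{equation}
By the claim, $\pm\big(P(f+h_1)-P(f+h_2)\big)\le\varpi$. Apply this to the positive and negative parts of $\varphi$. It shows that the left-hand side of \eqref{order} is at most $\la\varpi,|\varphi|\ra\le\la\varpi,\psi\ra$. By \eqref{firm}, $\|\varpi\|_{H'}\le\||h_1-h_2|\|_{H'}$.
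\end{proof}

Let $\kappa$ be the smallest constant such that
\begin{equation}\label{kappa}
\big\||h(u)|\big\|_{H'}\;\big\||[z]_\tau|\big\|_H\le\kappa\,|u|_A\,|z|_A\qquad\forall u,z\in\X,
\end{equation}
where $[z]_\tau$ is the tangential jump. It is finite by Lemma \ref{L-split}. It does not depend on $\mu$, on $g$ or on any load.

\begin{remark}\label{R-small}
Fix $a$, $\Sigma$ and a crack $S_0$ satisfying our assumptions. For any crack $S\subset S_0$ we may use the restrictions of the objects $\cE$ and $h$ built for $S_0$. Since $\||h(u)|\|_{H'}\le C\|h(u)\|_{L^{4/3}(S)}\le C|S|^{1/2}\|h(u)\|_{L^4(S_0)}$, we get $\kappa\le C|S|^{1/2}$. So the condition $\mu\kappa<1$ holds for any given $\mu$ when the area $|S|$ is small.
\end{remark}

\begin{proposition}\label{P-press}
Let $u_1,u_2$ be Signorini states with loads $\ell_1,\ell_2$. For all $z_1,z_2\in\X$,
\begin{equation}\label{press}
\big|\big\la\delta p,|[z_1]_\tau|-|[z_2]_\tau|\big\ra\big|\le\kappa|\delta u|_A|\delta z|_A+C\|\delta\ell\|_{\X_0'}\big(|z_1|_A+|z_2|_A\big).
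\end{equation}
If $\delta\ell$ is regular, the last term can be replaced by $C\|\delta\ell\|_{reg}|\delta z|_A$.
\end{proposition}

\begin{proof}
By Lemma \ref{L-split} and \eqref{sig}, $p_j=P(m(\ell_j)+h(u_j))$. Put $\varphi=|[z_1]_\tau|-|[z_2]_\tau|$ and $\psi=|[\delta z]_\tau|$, so that $|\varphi|\le\psi$. Let $p_*=P(m(\ell_1)+h(u_2))$. By \eqref{order} and \eqref{kappa}, $|\la p_1-p_*,\varphi\ra|\le\kappa|\delta u|_A|\delta z|_A$. By \eqref{firm}, $\|p_*-p_2\|_{H'}\le C\|\delta\ell\|_{\X_0'}$. This gives \eqref{press}.

If $\delta\ell$ is regular, apply \eqref{order} directly with $f=m(\ell_2)$, $h_1=h(u_1)+m(\delta\ell)$ and $h_2=h(u_2)$.
\end{proof}

\begin{proposition}[Monotonicity in one cell]\label{P-key}
Let $u_1,u_2$ be Coulomb states with loads $\ell_1,\ell_2$. Then
\begin{align}
\la\delta R,[\delta u]\ra&\le\mu\kappa|\delta u|_A^2+C\|\delta\ell\|_{\X_0'}\big(|u_1|_A+|u_2|_A\big),\label{key1}\\
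(1-\mu\kappa)|\delta u|_A^2&\le A(\delta u,\cQ\,\delta u)+C\|\delta\ell\|_{\X_0'}\big(|u_1|_A+|u_2|_A\big).\label{key2}
\end{align}
If $\delta\ell$ is regular, the last term in each line can be replaced by $C\|\delta\ell\|_{reg}|\delta u|_A$.
\end{proposition}

\begin{proof}
Test \eqref{sig} and \eqref{cou} for each state with the jump of the other, and add. We get
$$\la\delta p,\delta w\ra\le0,\qquad\la\delta q,\delta v\ra\le\mu\la\delta p,|v_2|-|v_1|\ra .$$
So \eqref{key1} follows from Proposition \ref{P-press} with $z_j=u_j$. Next take $z=\delta u-\cQ\,\delta u$ in \eqref{eq}. Since $[z]=[\delta u]$,
$$|\delta u|_A^2=A(\delta u,\cQ\,\delta u)+\la\delta R,[\delta u]\ra+\la\delta\ell,z\ra .$$
With \eqref{key1} and \eqref{Q} this gives \eqref{key2}.
\end{proof}

\section{Convergence results}
The following notation lets us treat the two structures together.
\begin{itemize}
\item For the body, $\V_0=H^1_\Gamma(\Omega;\R^3)$, $M(u)=e(u)$ and $A_0'=0$. The space $\W$ consists of the $Y$-periodic fields of $\X$ with zero mean on $\partial Y$.
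\item For the layer, $\V_0$ is the space of pairs $u=(u^b,u^a)\in H^1_\Gamma(\Omega^b;\R^3)\times H^1(\Omega^a;\R^3)$, and
$$M(u)=(u^a-u^b)_{|x_3=0}\otimes\mathbf e_3,\qquad A_0'(u,z)=\int_{\Omega^a\cup\Omega^b}a^0e(u):e(z)\,dx .$$
The space $\W$ consists of the fields of $\X$ which are periodic in $y_1,y_2$ and vanish for $y_3=0$ and $y_3=1$.
\end{itemize}
Let $\W_c=\W\cap H^1(Y;\R^3)$ be the subspace of fields without jump. By \eqref{Q}, $\W=\X_0+\W_c$.

\begin{proposition}\label{P-weak}
Let $\|u_\e\|_\e\le C$. There are a subsequence, $u\in\V_0$ and $\widehat u\in L^2(\cO;\W)$ such that
$$u_\e\to u\ \text{ in }L^2(\Omega),\qquad\T u_\e\rightharpoonup M(u)y+\widehat u\ \text{ in }L^2(\cO;\X/\cR),\qquad A_0'(u,u)\le\liminf A'_\e(u_\e,u_\e).$$
For $(z,\widehat z)$ in a dense subset of $\V_0\times L^2(\cO;\W_c)$ there are $z_\e\in H^1_\Gamma(\Omega;\R^3)$ such that $z_\e\to z$ in $L^2(\Omega)$, $\T z_\e\to M(z)y+\widehat z$ strongly in $L^2(\cO;\X/\cR)$, and $A'_\e(u_\e,z_\e)\to A_0'(u,z)$.
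\end{proposition}

\begin{proof}
For fields without jumps, the first assertion is the compactness theorem for unfolded gradients: see \cite{CDG} for the body and \cite[Section 4]{GMO} for the layer. Apply it to $\cQ_\e u_\e$. Then use \eqref{Qe} and the boundedness of $\T(u_\e-\cQ_\e u_\e)$ in $L^2(\cO;\X_0)$.

For the second assertion, let $\widehat z$ be a finite sum of products $\varphi(x)\psi(y)$ with $\varphi\in C_c^\infty(\cO)$ and $\psi\in\W_c$. For the body take $z_\e=z+\e\widehat z(x,x/\e)$. For the layer, extend $z^a$ and $z^b$ to $H^1(\Omega;\R^3)$. Take $z_\e=z^b$ below the layer, $z_\e=z^a$ above it, and $z_\e=z^b+(x_3/\e)(z^a-z^b)+\widehat z(x_1,x_2,x/\e)$ inside it.
\end{proof}

The next lemma supplies the compactness that was missing in \cite{GO}. Put $B(\bu,\bz)=\int_\cO A(\bu,\cQ\bz)\,dx$. This is a bounded bilinear form on $L^2(\cO;\X/\cR)$.

\begin{lemma}\label{L-strong}
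Assume $\mu\kappa<1$. Let $\bu_\e\rightharpoonup\bu$ in $L^2(\cO;\X/\cR)$ and $\ell_\e\to\ell$ in $L^2(\cO;\X_0')$. Suppose that $\bu_\e(x)$ is a Coulomb state with load $\ell_\e(x)$ for a.e.\ $x$, and that $\limsup B(\bu_\e,\bu_\e)\le B(\bu,\bu)$. Then $\bu_\e\to\bu$ strongly, and $\bu(x)$ is a Coulomb state with load $\ell(x)$ for a.e.\ $x$.
\end{lemma}

\begin{proof}
Apply \eqref{key2} to $\bu_\e(x)$ and $\bu_{\e'}(x)$, and integrate over $\cO$. Let $\e'\to0$, using weak lower semicontinuity on the left and the hypothesis on the right:
$$(1-\mu\kappa)\|\bu_\e-\bu\|^2\le B(\bu_\e,\bu_\e)-B(\bu_\e,\bu)-B(\bu,\bu_\e)+B(\bu,\bu)+C\|\ell_\e-\ell\| .$$
The upper limit of the right-hand side as $\e\to0$ is at most $0$. So the convergence is strong. A subsequence converges for a.e.\ $x$, and the set of Coulomb states is closed.
\end{proof}

\section{The contact problem for fixed $\e$}
We first state the problem for a single cracked body. Call a closed subspace $\V$ of $\X$ \emph{admissible} if $\X_0\subset\V$ and $\V\cap\cR=\{0\}$. Then $|\cdot|_A$ is equivalent to the $H^1$ norm on $\V$. Examples are $\W$ and the space of fields clamped on a part of $\partial Y$.
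\medskip

\noindent{\bf Problem $\cP(\V,F)$.} Given $F\in\V'$, find $u\in\V$ and $R\in(H^3)'$ satisfying \eqref{sig}, \eqref{cou} and
$$A(u,z)-\la F,z\ra=\la R,[z]\ra\qquad\forall z\in\V .$$

\noindent{\bf Problem $\cP_\e(F)$.} Given $F\in\V_\e'$, find $u\in\V_\e$ and one reaction $R(x)\in(H^3)'$ for each cell, such that $([\T u](x),R(x))$ satisfies \eqref{sig}--\eqref{cou} and
$$A_\e(u,z)-\la F,z\ra=\int_\cO\la R,[\T z]\ra\,dx\qquad\forall z\in\V_\e .$$

The second problem is the usual Signorini--Coulomb problem on the periodic cracks, written in cell variables. The physical gap is $\e g(\{x/\e\})$ in the body and $g(\{x/\e\})$ in the layer.

Test functions supported in one cell show that $\T u(x)$ is a Coulomb state. Its load $\ell(x)$ is the restriction of $F$ to that cell, and $\|\ell\|_{L^2(\cO;\X_0')}\le\|F\|_{\V_\e'}$. If $F$ is a body force $f\in L^2(\Omega;\R^3)$, then $\ell(x)$ is the body force $\e f(\e\xi+\e y)$, and
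\begin{equation}\label{fsmall}
\int_\cO\|\ell(x)\|_{reg}^2\,dx\le\e^2\|f\|_{L^2}^2\quad\text{(body)},\qquad\int_\cO\|\ell(x)\|_{reg}^2\,dx\le\e\|f\|_{L^2}^2\quad\text{(layer)}.
\end{equation}

\begin{theorem}\label{T-wp}
Assume {\rm(D)}, {\rm(M)} and $\mu\kappa<1$. Then $\cP(\V,F)$ and $\cP_\e(F)$ have exactly one solution for every $F$. In the energy norm and its dual, with $C$ independent of $\e$,
\begin{equation}\label{stab}
\|u\|\le\|F\|,\qquad\|u_1-u_2\|^2\le C\big(\|F_1\|+\|F_2\|\big)\|F_1-F_2\| .
\end{equation}
If $F_1-F_2$ is a body force in $L^2$, then $\|u_1-u_2\|\le C\|F_1-F_2\|_{L^2}$.

Let $u^0$ be the frictionless solution, and let $u^{j+1}$ solve the Tresca problem whose threshold is $\mu$ times the pressure of $u^j$. Then $u^j\to u$, and
\begin{equation}\label{contr}
\|u^{j+1}-u^j\|\le\mu\kappa\,\|u^j-u^{j-1}\| .
\end{equation}
\end{theorem}

\begin{proof}
We write the proof for $\cP(\V,F)$. For $\cP_\e(F)$, apply each cell inequality to the unfolded fields, integrate over $\cO$ and use the Cauchy--Schwarz inequality. The constant $\kappa$ is unchanged.

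\noindent{\it Step 1. Estimates and uniqueness.} Taking $\varphi=0$ in \eqref{sig} and $\zeta=0$ in \eqref{cou} gives $\la R,[u]\ra\le0$. Hence $|u|_A\le\|F\|$. For two solutions,
$$|\delta u|_A^2=\la\delta F,\delta u\ra+\la\delta R,[\delta u]\ra .$$
The two forms of \eqref{key1} give \eqref{stab} and the Lipschitz estimate. In particular the solution is unique.

\noindent{\it Step 2. Existence.} Put $p^{-1}=0$. Given $p^j\ge0$ in $H'$, let $u^{j+1}$ minimize the continuous, strictly convex and coercive functional
$$\tfrac12|z|_A^2-\la F,z\ra+\mu\la p^j,|[z]_\tau|\ra\qquad\text{over }\{z\in\V\;|\;[z]\cdot n\in K\}.$$
The form $A(u^{j+1},\cdot)-F$ vanishes on fields without jump, so it defines a reaction $R^{j+1}$. Varying the normal and tangential jumps separately gives \eqref{sig}, and \eqref{cou} with $p^j$ in the friction term. Thus $p^{j+1}\ge0$, and all the $u^j$ are Signorini states with the same load. Comparing two consecutive problems and using Proposition \ref{P-press},
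$$|u^{j+1}-u^j|_A^2\le\mu\big\la p^j-p^{j-1},|v^j|-|v^{j+1}|\big\ra\le\mu\kappa\,|u^j-u^{j-1}|_A\,|u^{j+1}-u^j|_A .$$
This is \eqref{contr}. So $u^j$ and $R^j$ converge strongly, and their limits solve $\cP(\V,F)$.
\end{proof}

\begin{remark}
In a time step of the quasi-static problem, friction acts on $v-v_0$, where the tangential field $v_0\in H^3$ is the previous slip. Subtracting $Dv_0$ from the unknown changes only the load. So Theorem \ref{T-wp} gives existence and uniqueness at every step.
\end{remark}

The same estimate applies to two separate bodies. Let $\Omega^\pm$ be disjoint bounded Lipschitz elastic bodies which coincide with $Y^\pm$, material included, in a neighbourhood $\mathcal N$ of $\overline S$. Each is clamped on a part of its boundary outside $\overline{\mathcal N}$. They can touch only on a compact set $S_c\subset S$, which we express by $g=+\infty$ on $S\setminus S_c$. Fix $\vartheta\in C_c^\infty(\mathcal N)$, supported where $a$ is smooth on each side, with $\vartheta=1$ near $S_c$ and $\vartheta=0$ on $\Sigma\setminus S$. The two-body problem is
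$$\int_{\Omega^+\cup\Omega^-}a\,e(u):e(z)-\la F,z\ra=\la R,\vartheta[z]\ra\quad\text{for all clamped }z,\qquad(\vartheta[u],R)\text{ satisfies \eqref{sig}--\eqref{cou}}.$$
By \eqref{sig}--\eqref{cou}, $R$ annihilates the fields which vanish on $S_c$. So the choice of $\vartheta$ plays no role.

\begin{corollary}\label{C-two}
There is $\mu_0>0$, independent of the load and of the gap, such that the two-body problem has at most one solution for $\mu<\mu_0$. Moreover $\mu_0\to\infty$ when $S_c$ shrinks to a point.
\end{corollary}

\begin{proof}
If $u$ is a solution, then $\vartheta u\in\X$ is a Coulomb state with reaction $R$ and load
$$z\mapsto\la F,\vartheta z\ra+\int a\sym(u\otimes\nabla\vartheta):e(z)-\int a\,e(u):(z\otimes\nabla\vartheta).$$
Integrate the middle term by parts. For two solutions, this shows that $\delta\ell$ is regular with $\|\delta\ell\|_{reg}\le C\|\delta u\|_{H^1}$. By Korn's inequality and Proposition \ref{P-press},
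$$c\|\delta u\|_{H^1}^2\le\la\delta R,\vartheta[\delta u]\ra\le C_1\mu\|\delta u\|_{H^1}^2,$$
with $c$ and $C_1$ independent of $\mu$. This proves the first claim.

Now let $S_c$ lie in a disc of radius $r$ about a fixed point, and keep $\vartheta$ fixed. Let $\theta_r$ be a standard cut-off at scale $r$, equal to $1$ on that disc. The form $\varpi$ of \eqref{varpi} annihilates the functions which vanish on $S_c$. So \eqref{firm} gives $\|\varpi\|_{H'}\le\|\theta_r\cE^{-1}|h_1-h_2|\|_H$. Multiplication by $\theta_r$ tends strongly to zero on $H$, and $\cE^{-1}:L^2(S)\to H$ is compact. Hence $\|\varpi\|_{H'}\le o(1)\|h_1-h_2\|_{L^2}$, and $C_1\to0$ as $r\to0$.
\end{proof}

\section{Main result}
\subsection{Hypotheses on the loads and the cell problem}
Let $f\in L^2(\Omega;\R^3)$ be a body force, and let $\Theta\in L^2(\cO\times Y;\R^{3\times3}_{sym})$ be a microscopic prestress. We assume
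\begin{equation}\label{loads}
\|F_\e-F_\e^0\|_{\V_\e'}\to0,\qquad\text{where}\quad\la F_\e^0,z\ra=\int_\Omega f\cdot z\,dx+\int_{\cO\times Y}\Theta:e_y(\T z)\,dx\,dy .
\end{equation}
The loads of \cite{GO} correspond to $F_\e=f$ and $\Theta=0$.

For a matrix $M$ and $\Theta_0\in L^2(Y;\R^{3\times3}_{sym})$, let $\widehat u$ solve $\cP(\W,F)$ with $\la F,z\ra=\int_Y\Theta_0:e(z)-A(My,z)$. This is the cell problem, with Signorini contact and Coulomb friction on $S$. Set
$$\bu_{\Theta_0,M}=My+\widehat u,\qquad\sigma^{hom}(\Theta_0,M)=\int_Y\big(a\,e(\bu_{\Theta_0,M})-\Theta_0\big)\,dy .$$

\begin{proposition}\label{P-cell}
Assume $\mu\kappa<1$. For a fixed $\Theta_0$ and two matrices $M_1,M_2$, with constants independent of $\Theta_0$,
$$\delta\sigma^{hom}:\delta M\ge c\,|\sym\delta M|^2,\qquad|\delta\sigma^{hom}|+|\delta\bu|_A\le C|\sym\delta M| .$$
\end{proposition}

\begin{proof}
The two fields are Coulomb states with the same load. The field $\cQ\,\delta\bu-\delta M y$ lies in $\W_c$. So it is $A$-orthogonal to $\delta\bu$, and its strain has mean zero. By \eqref{key2} and \eqref{Q},
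$$(1-\mu\kappa)|\delta\bu|_A^2\le A(\delta\bu,\delta My)=\delta\sigma^{hom}:\delta M,\qquad|\sym\delta M|\le C|\delta\bu|_A .$$
Since $|\delta\sigma^{hom}|\le C|\delta\bu|_A$, the claims follow.
\end{proof}

\subsection{The limit problem}
\begin{theorem}\label{T-hom}
Assume {\rm(D)}, {\rm(M)}, $\mu\kappa<1$ and \eqref{loads}. Let $u_\e$ be the solution of $\cP_\e(F_\e)$. There is exactly one $u\in\V_0$ such that
\begin{equation}\label{lim}
A_0'(u,z)+\int_\cO\sigma^{hom}\big(\Theta(x,\cdot),M(u)\big):M(z)\,dx=\int_\Omega f\cdot z\,dx\qquad\forall z\in\V_0 .
\end{equation}
Put $\bu(x)=\bu_{\Theta(x,\cdot),M(u)(x)}$. As $\e\to0$, the whole family converges:
$$u_\e\to u\ \text{ in }L^2(\Omega),\qquad e_y(\T u_\e)\to e_y(\bu)\ \text{ strongly in }L^2(\cO\times Y),\qquad A'_\e(u_\e,u_\e)\to A_0'(u,u).$$
The unfolded jumps and reactions converge strongly to those of $\bu$, in $L^2(\cO;H^3)$ and $L^2(\cO;(H^3)')$ respectively.
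\end{theorem}

For the body, \eqref{lim} is the system $-\operatorname{div}\sigma^{hom}(\Theta,e(u))=f$. For the layer, it describes two elastic blocks joined by an interface which transmits the traction $\sigma^{hom}(\Theta,(u^a-u^b)\otimes\mathbf e_3)\,\mathbf e_3$.

\begin{proof}
By \eqref{stab} we may suppose that $F_\e=F_\e^0$, and $\|u_\e\|_\e$ is bounded. Take a subsequence as in Proposition \ref{P-weak}. Write $\bu_\e=\T u_\e$, and for the moment let $\bu=M(u)y+\widehat u$ denote its weak limit.

\noindent{\it Step 1. The linear equations.} Fields without jump do not see the contact, so $A_\e(u_\e,z)=\la F_\e^0,z\ra$ for $z\in H^1_\Gamma(\Omega;\R^3)$. Insert the test fields of Proposition \ref{P-weak} and use density. For all $z\in\V_0$ and $\bz=M(z)y+\widehat z$ with $\widehat z\in L^2(\cO;\W_c)$, we get
\begin{equation}\label{lin}
A_0'(u,z)+\int_\cO A(\bu,\bz)\,dx=\int_\Omega f\cdot z\,dx+\int_{\cO\times Y}\Theta:e_y(\bz)\,dx\,dy .
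\end{equation}

\noindent{\it Step 2. Strong convergence.} Test $\cP_\e$ with $\cQ_\e u_\e$, and test \eqref{lin} with $(u,\cQ\bu)$. This gives
$$A'_\e(u_\e,u_\e)+B(\bu_\e,\bu_\e)=\int_\Omega f\cdot\cQ_\e u_\e+\int_{\cO\times Y}\Theta:e_y(\cQ\bu_\e)\longrightarrow A_0'(u,u)+B(\bu,\bu).$$
Since $A_0'(u,u)\le\liminf A_\e'(u_\e,u_\e)$, we obtain $\limsup B(\bu_\e,\bu_\e)\le B(\bu,\bu)$.

The load of the state $\bu_\e(x)$ has two parts. The one due to $f$ tends to zero by \eqref{fsmall}. The other is given by the average of $\Theta$ in $x$ over the cell. Hence the loads converge strongly to $\ell(x):z\mapsto\int_Y\Theta(x,y):e(z)\,dy$. By Lemma \ref{L-strong}, $\bu_\e\to\bu$ strongly, and $\bu(x)$ is a Coulomb state with load $\ell(x)$. The convergence of $A'_\e(u_\e,u_\e)$, of the jumps and of the reactions follows.

\noindent{\it Step 3. Identification.} Take $z=0$ in \eqref{lin}, and recall that $\W=\X_0+\W_c$. We find that $\widehat u(x)$ solves the cell problem with data $\Theta(x,\cdot)$ and $M(u)(x)$, for a.e.\ $x$. Then \eqref{lin} with $\widehat z=0$ is \eqref{lim}. By Proposition \ref{P-cell} and Korn's inequality, \eqref{lim} has only one solution. So the whole family converges.
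\end{proof}

\subsection{An error estimate}
Inequality \eqref{key2} also allows us to use the corrector argument of the linear theory \cite{JKO,Gr}.

\begin{theorem}\label{T-err}
In Theorem \ref{T-hom}, consider the periodic body with $F_\e=f$ and $\Theta=0$, and suppose that $u\in H^2(\Omega;\R^3)$. Let $M_\xi$ be the mean of $e(u)$ over the cell $\xi$, and let $\bu_\xi=\bu_{0,M_\xi}$. Put $E_\e=e_y(\bu_\xi)(\{x/\e\})$ in the cell $\xi$, and $E_\e=0$ outside the cells. Then
$$\|e(u_\e)-E_\e\|_{L^2(\Omega)}\le C\sqrt\e\,\|u\|_{H^2(\Omega)} .$$
\end{theorem}

\begin{proof}
Denote the left-hand side by $\Delta$, and put $\epsilon_1=\sqrt\e\|u\|_{H^2}$. Define $\widetilde E_\e$ like $E_\e$, with $\cQ\bu_\xi$ in place of $\bu_\xi$. Write $\cQ\bu_\xi=M_\xi y+\psi_\xi$ with $\psi_\xi\in\W_c$. The stress $a\,e(\bu_\xi)$ is periodic and divergence free, so
$$a\,e(\bu_\xi)=\sigma^{hom}(0,M_\xi)+\operatorname{div}_y\Phi_\xi,$$
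where $\Phi_\xi$ is a periodic $H^1$ tensor, skew in its last two indices and linear in the stress. By Proposition \ref{P-cell}, $\psi_\xi$ and $\Phi_\xi$ are Lipschitz functions of $M_\xi$ with values in $H^1(Y)$, and they vanish for $M_\xi=0$.

Let $\theta_\xi=\theta(x/\e-\xi)$, with $\theta\in C_c^\infty(\R^3)$, be a partition of unity. Summing over the cells for which $\operatorname{supp}\theta_\xi\subset\Omega$, set
$$z_\e=u+\e\sum\theta_\xi\psi_\xi(x/\e),\qquad t_\e=\sigma^{hom}(0,e(u))+\e\operatorname{div}\sum\theta_\xi\Phi_\xi(x/\e).$$
The sum of $\e^3|M_\xi-M_{\xi'}|^2$ over nearby cells is at most $C\e^2\|u\|_{H^2}^2$. The integral of $|e(u)|^2$ over a boundary strip of width $C\e$ is at most $C\epsilon_1^2$. Hence
$$\|e(z_\e)-\widetilde E_\e\|_{L^2}+\|t_\e-a_\e E_\e\|_{L^2}\le C\epsilon_1 .$$
By skew symmetry and \eqref{lim}, $\int_\Omega t_\e:\nabla z=\int_\Omega f\cdot z=A_\e(u_\e,z)$ for $z\in H^1_\Gamma(\Omega;\R^3)$. We use this with $z=\cQ_\e u_\e-z_\e$, for which \eqref{Q} and Korn's inequality give $\|\nabla z\|_{L^2}\le C(\Delta+\epsilon_1)$.

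Apply the regular form of \eqref{key2} in each cell, with \eqref{fsmall} and $\|f\|_{L^2}\le C\|u\|_{H^2}$:
\begin{align*}
c\Delta^2&\le\int_\Omega a_\e\big(e(u_\e)-E_\e\big):\big(e(\cQ_\e u_\e)-\widetilde E_\e\big)+C\epsilon_1\Delta\\
&\le\int_\Omega(t_\e-a_\e E_\e):\nabla z+C\epsilon_1\Delta\le C\epsilon_1(\Delta+\epsilon_1).
\end{align*}
Therefore $\Delta\le C\epsilon_1$.
\end{proof}

\subsection{Necessity of the condition on the materials}\label{S-neg}
In this subsection $g=0$, condition (M) is not assumed, and \emph{(D) fails at some point $y_0\in S$}. We build two contact states which can alternate from one cell to the next. The construction adds a fast oscillation to a slowly varying slip, as in convex integration \cite{Gro}.

\begin{lemma}\label{L-two}
Let $\cS'$ differ from $\cS$ by a real operator with smooth kernel. For every sufficiently small $\mu>0$ there are tangential fields $v_1\ne v_2$ in $C_c^\infty(S;\R^3)$ and fields $R_j=q_j+p_jn$ in $C^\infty(\Sigma;\R^3)$ such that
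\begin{equation}\label{two}
R_1-R_2=\cS'(v_1-v_2),\qquad|q_j|\le\mu p_j,\qquad q_j\cdot v_j=-\mu p_j|v_j| .
\end{equation}
Moreover the arithmetic means $\bar v,\bar q,\bar p$ satisfy
\begin{equation}\label{viol}
\int_S\big(\bar q\cdot\bar v+\mu\bar p\,|\bar v|\big)>0 .
\end{equation}
\end{lemma}

\begin{proof}
We use a chart centred at $y_0$ and an orthonormal tangent frame. Rotation by a right angle in this frame is denoted by $\perp$.

\noindent{\it Step 1. A periodic profile.} The set
$$\cC=\{X\in\R^3\;|\;X_1<-|X_3|\}\cup\{X\in\R^3\;|\;X_2\neq0,\ X_1<X_3\sgn X_2\}$$
is an open cone, and it is stable under decreasing $X_1$. Fix $k$ such that $Z_{n\tau}Z_{\tau\tau}^{-1}(y,k)=N'(y)+iN''(y)$ is non-zero at $y_0$; here $N',N''\in\R^2$. For a $2\pi$-periodic function $\gamma$, let $\la\gamma\ra$ be its mean. Let $\widetilde\gamma$ be obtained by multiplying its $j$-th Fourier coefficient by $i\sgn j$.

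Take $\gamma_2(t)=\cos t$ if $N'(y_0)\ne0$, and $\gamma_2(t)=\cos t\,(1+\frac12\sin2t)$ otherwise. At $y_0$, the vector $\la(N'\gamma_2+N''\widetilde\gamma_2)\sgn\gamma_2\ra$ equals $2N'/\pi$ in the first case and $N''/(3\pi)$ in the second. It is therefore non-zero. So there are a constant unit vector $\bb$ and a disc $\mathcal B=\{|y|<r_0\}\Subset S$ such that
$$\gamma_3(y,t)=\bb^\perp\cdot\big(N'(y)\gamma_2(t)+N''(y)\widetilde\gamma_2(t)\big)\qquad\text{satisfies}\qquad\la\gamma_3\sgn\gamma_2\ra>0\ \text{ on }\overline{\mathcal B}.$$
Let $C_0>\max|\gamma_3|$, and put
$$\varsigma=\tanh(\gamma_2/\eta),\qquad\gamma_0=\gamma_3\varsigma-C_0(1-\varsigma^2).$$
Then $\gamma_0\le\gamma_3\sgn\gamma_2$, and $\gamma_0<-|\gamma_3|$ where $\gamma_2=0$. For small $\eta$ we have $\la\gamma_0\ra>0$ on $\overline{\mathcal B}$. With $\gamma_1=\gamma_0-\la\gamma_0\ra$, the smooth profile $(\gamma_1,\gamma_2,\gamma_3)$ has mean zero in $t$ and takes its values in $\cC$.

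\noindent{\it Step 2. A slowly varying slip.} Let $\psi$ be smooth and non-decreasing, zero on $(-\infty,0]$, positive on $(0,\infty)$, and equal to $1$ on $[1,\infty)$. Put $V^0=\psi((r_0-|y|)/r)\,\bb$ and write $\cS'V^0=Q^0+P^0n$. We claim that $Q^0\cdot\bb<0$ on $\partial\mathcal B$ if $r$ is small.

The operator $\varphi\mapsto\bb\cdot\cS'(\varphi\bb)$ has the positive even principal symbol $b=\bb\cdot Z_{\tau\tau}\bb$. Off the diagonal its kernel is $\mathcal K(y,y-y')+O(|y-y'|^{-2})$, where $\mathcal K(y,\cdot)$ is the inverse Fourier transform of $b(y,\cdot)$ and is homogeneous of degree $-3$. Let $y\in\partial\mathcal B$, with inner normal $k_y$. The field $V^0$ vanishes to infinite order at $y$. Rescaling by $r$ and using dominated convergence, we get, uniformly in $y$,
$$r\,Q^0(y)\cdot\bb\longrightarrow\int_{\R^2}\mathcal K(y,\zeta)\,\psi(\zeta\cdot k_y)\,d\zeta=-\frac{b(y,k_y)}\pi\int_0^\infty\frac{\psi(t)}{t^2}\,dt<0 .$$
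This proves the claim. Fix such an $r$, and choose $\theta\in C_c^\infty(\mathcal B;[0,1])$ equal to $1$ on $\{Q^0\cdot\bb\ge0\}\cap\overline{\mathcal B}$. For a large fixed constant $C_1$,
$$X(y,t)=(Q^0\cdot\bb,0,0)+C_1\theta\,(\gamma_1,\gamma_2,\gamma_3)\in\cC\qquad\text{for all }y\in\overline{\mathcal B},\ t\in\R .$$
Where $\theta=1$ this holds because $\cC$ is an open cone. Where $Q^0\cdot\bb<0$ it follows from the stability under decreasing $X_1$, or directly if $\theta=0$. Nothing so far depends on $\mu$.

\noindent{\it Step 3. The oscillation.} Let $\widehat Q_j(y)$ be the Fourier coefficients of $C_1\theta(\gamma_1\bb+\mu^{-1}\gamma_2\bb^\perp)$. Define the real tangential field
$$V=V^0+\lambda^{-1}\sum_{j\neq0}Z_{\tau\tau}(y,jk)^{-1}\widehat Q_j(y)\,e^{i\lambda jk\cdot y},\qquad\cS'V=Q+Pn .$$
The $\widehat Q_j$ decay rapidly in $j$. By the symbol expansion, as $\lambda\to\infty$, uniformly and with $t=\lambda k\cdot y$,
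$$Q=Q^0+C_1\theta(\gamma_1\bb+\mu^{-1}\gamma_2\bb^\perp)+o(1),\qquad P=P^0+C_1\theta\big(\bb\cdot(N'\gamma_1+N''\widetilde\gamma_1)+\mu^{-1}\gamma_3\big)+o(1).$$
The correction $V-V^0$ is small and is supported in a compact set where $V^0\ne0$. Hence $V=|V|\bb_\lambda$, where $\bb_\lambda$ is a smooth unit field near $\overline{\mathcal B}$ tending uniformly to $\bb$, and $V\ne0$ exactly in $\mathcal B$. Put $Q_1=Q\cdot\bb_\lambda$ and $Q_2=Q\cdot\bb_\lambda^\perp$. Then
$$(Q_1,\mu Q_2,\mu P)=X+O(\mu)+o(1).$$
Take $\mu$ small and then $\lambda$ large. On $\overline{\mathcal B}$, this triple stays in a compact subset of $\cC$ which does not depend on $\mu$.

On such a compact set, for small $\mu$,
$$X_2^2+\mu^2(X_1^2-X_3^2)>0,\qquad X_1\sqrt{X_2^2+\mu^2(X_1^2-X_3^2)}<X_2X_3 .$$
These inequalities hold for every $\mu$ on the first set defining $\cC$, and by continuity at $\mu=0$ on compact subsets of the second. Thus, on a compact neighbourhood of $\overline{\mathcal B}$,
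\begin{equation}\label{star}
|Q|>\mu|P|,\qquad Q_1\sqrt{|Q|^2-\mu^2P^2}<\mu PQ_2 .
\end{equation}

\noindent{\it Step 4. Splitting into two states.} For a small angle $\alpha>0$, \eqref{star} remains true, uniformly, with $\mu'=\mu\cos\alpha$ in place of $\mu$. Put $s=(|Q|^2-\mu'^2P^2)^{1/2}$, and let $\bd$ be the smooth unit field defined by $Q=-\mu'P\bd-s\,\bd^\perp$. Then $|Q|^2\bd^\perp=-sQ-\mu'PQ^\perp$, so
$$\bb_\lambda\cdot\bd^\perp=|Q|^{-2}(\mu'PQ_2-sQ_1)\ge c>0 .$$
With the upper sign for $j=1$ and the lower sign for $j=2$, set
$$\bd_j=\cos\alpha\,\bd\pm\sin\alpha\,\bd^\perp,\qquad v_j=\Big(\frac{V\cdot\bd^\perp}{2\sin\alpha}\pm\frac{V\cdot\bd}{2\cos\alpha}\Big)\bd_j,\qquad p_j=\frac{s}{2\mu\sin\alpha}\pm\frac P2,\qquad q_j=-\mu p_j\bd_j .$$
Direct computation gives $v_1-v_2=V$, $q_1-q_2=Q$ and $p_1-p_2=P$. For small $\alpha$ we have $p_j>0$, and $v_j$ is a positive multiple of $\bd_j$ in $\mathcal B$ and vanishes outside $\mathcal B$. This proves \eqref{two} near $\overline{\mathcal B}$.

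Outside $\overline{\mathcal B}$ we have $v_j=0$, so the conditions \eqref{two} are convex in $(R_1,R_2)$. They are satisfied by $q_j=\pm Q/2$ and $p_j=C_2\pm P/2$, with $C_2$ large. A partition of unity joins the two choices. Finally, in $\mathcal B$ the vectors $\bd_1,\bd_2$ are independent, so $\bar v\ne0$ and $|\bar q|<\mu\bar p$. This gives \eqref{viol}.
\end{proof}

\begin{theorem}\label{T-neg}
Suppose that $g=0$ and that {\rm(D)} fails at a point of $S$. Let $\V$ be admissible. For every sufficiently small $\mu>0$ the following holds.
\begin{enumerate}
\item There is $F\in\V'$ for which $\cP(\V,F)$ has two solutions.
\item For the body and for the layer, there are loads satisfying \eqref{loads} and solutions $u_\e$ of $\cP_\e(F_\e)$ such that $\T u_\e$ converges weakly, while no subsequence converges strongly. For $x$ in a non-empty open set, the limit violates Coulomb's law \eqref{cou}.
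\end{enumerate}
\end{theorem}

\begin{proof}
\noindent{\it Step 1. Proof of 1.} Let $\Pi$ be the $A$-orthogonal projection on $\V\cap H^1(Y;\R^3)$. Set $D'=D-\Pi D$ and
$$\la\cS'U,U'\ra=A(D'U,D'U')=\la\cS U,U'\ra-A(\Pi DU,\Pi DU').$$
Then $A(D'U,z)=\la\cS'U,[z]\ra$ for $z\in\V$. By \eqref{green}, $|\Pi DU|_A\le C_r\|U\|_{H^{-r}(\Sigma)}$ for all $r$. So $\cS-\cS'$ has a smooth kernel, and Lemma \ref{L-two} applies. The fields $D'v_1$ and $D'v_2$ both solve $\cP(\V,F)$ with $\la F,z\ra=\la\cS'v_1-R_1,[z]\ra$.

\noindent{\it Step 2. An alternating solution.} Define $\W^\sharp$ like $\W$, but with antiperiodicity in $y_1$ and no condition on the mean. It is admissible. Apply Step 1 to this space, and put
$$u^\sharp=\tfrac12D'(v_1-v_2)\in\W^\sharp,\qquad u^\flat=D\bar v\in\X_0,\qquad\bar R=\tfrac12(R_1+R_2).$$
By the Riesz theorem in $\X/\cR$, there is $\Theta^\flat\in L^2(Y;\R^{3\times3}_{sym})$ with
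$$\int_Y\Theta^\flat:e(z)\,dy=A(u^\flat,z)-\la\bar R,[z]\ra\qquad\forall z\in\X .$$
Take $\varphi\in C_c^\infty(\cO)$, non-negative and not identically zero, and set $f=0$ and $\Theta=\varphi(x)\Theta^\flat(y)$. For the layer we regard $\varphi$ as independent of $x_3$. For small $\e$, define $u_\e=0$ outside the cells and, in the cell $\xi$,
$$\T u_\e=\varphi(\e\xi)\,u^\flat+(-1)^{\xi_1}\big(\chi\,\varphi(\e\xi+\e y)+(1-\chi)\varphi(\e\xi)\big)u^\sharp .$$
The traces match on the faces of the cells, so $u_\e\in\V_\e$. The jump in the cell $\xi$ is $\varphi(\e\xi)v_j$, with $j=1$ for even $\xi_1$ and $j=2$ for odd $\xi_1$. Put $R_\e=\varphi(\e\xi)R_j$ there, and define $F_\e$ by the equation of $\cP_\e$. By \eqref{two}, $u_\e$ solves $\cP_\e(F_\e)$.

\noindent{\it Step 3. The loads satisfy \eqref{loads}.} For $z\in\X$ we have $A(u^\sharp,z)-\frac12\la R_1-R_2,[z]\ra=A(u^\sharp,\cQ z)$. Hence, for any $z_\e$ with $\|z_\e\|_\e\le1$,
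$$\la F_\e-F_\e^0,z_\e\ra=\int_\cO\varphi\,A\big(u^\sharp,(-1)^{\xi_1}\T\cQ_\e z_\e\big)\,dx+O(\e).$$
Apply Proposition \ref{P-weak} to $\cQ_\e z_\e$ with the doubled cell $(0,2)\times(0,1)^2$. Along a subsequence the limit is $M(z)y+\widehat z$, where $\widehat z$ has period $2$ in $y_1$ and no jump. Therefore
$$(-1)^{\xi_1}\T\cQ_\e z_\e\rightharpoonup\tfrac12\big(\widehat z(x,y)-\widehat z(x,y+\mathbf e_1)\big)\quad\text{in }L^2(\cO;\X/\cR).$$
This limit belongs to $\W^\sharp$ and has no jump, so it is $A$-orthogonal to $u^\sharp$. Thus $\la F_\e-F_\e^0,z_\e\ra\to0$, which proves \eqref{loads}.

Finally, $\T u_\e=\varphi\,(u^\flat+(-1)^{\xi_1}u^\sharp)+O(\e)$. It converges weakly to $\varphi u^\flat$, and no subsequence converges strongly since $|u^\sharp|_A>0$. Under the load given by $\Theta(x,\cdot)$, the limit has jump $\varphi(x)\bar v$ and reaction $\varphi(x)\bar R$. Where $\varphi>0$, inequality \eqref{viol} contradicts \eqref{cou} with $\zeta=0$.
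\end{proof}

Theorems \ref{T-wp}, \ref{T-hom} and \ref{T-neg} give a complete answer for isotropic materials.

\begin{corollary}\label{C-iff}
Let $g=0$, let the materials on the two faces of $S$ be isotropic, and let $\V$ be admissible. The following are equivalent.
\begin{enumerate}
\item Dundurs' condition \eqref{Dund} holds.
\item For all sufficiently small $\mu>0$, the problem $\cP(\V,F)$ has exactly one solution for every $F$.
\item For all sufficiently small $\mu>0$ and all loads satisfying \eqref{loads}, every weak limit of unfolded solutions satisfies Coulomb's law in the cell.
\end{enumerate}
\end{corollary}

\begin{remark}
We have assumed more smoothness near the crack than \cite{GO}, and the free inclusions of \cite{GMO} are not covered. Two further cases remain open. The first is that of anisotropic materials which satisfy {\rm(D)} but not {\rm(M)}. The second is homogenization with $\Theta=0$ when {\rm(D)} fails, since the example in Theorem \ref{T-neg} uses a prestress.
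\end{remark}

\begin{thebibliography}{99}\small
\bibitem{BI1} P. Ballard, F. Iurlano, Homogenization of friction in a 2D linearly elastic contact problem, arXiv:2110.12762.
\bibitem{BI2} P. Ballard, F. Iurlano, Existence results for the time-incremental elastic contact problem with Coulomb friction in 2D, arXiv:2303.16298.
\bibitem{BM} L. Boutet de Monvel, Boundary problems for pseudo-differential operators, Acta Math. 126 (1971).
\bibitem{CDG} D. Cioranescu, A. Damlamian, G. Griso, The periodic unfolding method in homogenization, SIAM J. Math. Anal. 40 (2008).
\bibitem{CDO} D. Cioranescu, A. Damlamian, J. Orlik, Homogenization via unfolding in periodic elasticity with contact on closed and open cracks, Asymptot. Anal. 82 (2013).
\bibitem{Du} J. Dundurs, Discussion of ``Edge-bonded dissimilar orthogonal elastic wedges under normal and shear loading'', J. Appl. Mech. 36 (1969).
\bibitem{DL} G. Duvaut, J.-L. Lions, Les in\'equations en m\'ecanique et en physique, Dunod, 1972.
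\bibitem{EJK} C. Eck, J. Jaru\v sek, M. Krbec, Unilateral Contact Problems: Variational Methods and Existence Theorems, Chapman \& Hall/CRC, 2005.
\bibitem{Gr} G. Griso, Error estimate and unfolding for periodic homogenization, Asymptot. Anal. 40 (2004).
\bibitem{GMO} G. Griso, A. Migunova, J. Orlik, Homogenization via unfolding in periodic layer with contact, Asymptot. Anal. 99 (2016), 23--52. Numbering as in arXiv:1511.07744.
\bibitem{GO} G. Griso, J. Orlik, Homogenization of contact problem with Coulomb's friction on periodic cracks, arXiv:1811.06615.
\bibitem{Gro} M. Gromov, Partial Differential Relations, Springer, 1986.
\bibitem{Hi} P. Hild, An example of nonuniqueness for the continuous static unilateral contact model with Coulomb friction, C. R. Math. Acad. Sci. Paris 337 (2003), 685--688.
\bibitem{HW} G. C. Hsiao, W. L. Wendland, Boundary Integral Equations, Springer, 2008.
\bibitem{Ja} J. Jaru\v sek, Contact problems with bounded friction. Coercive case, Czechoslovak Math. J. 33 (1983), 237--261.
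\bibitem{JKO} V. V. Jikov, S. M. Kozlov, O. A. Oleinik, Homogenization of Differential Operators and Integral Functionals, Springer, 1994.
\bibitem{Jo} K. L. Johnson, Contact Mechanics, Cambridge University Press, 1985.
\bibitem{KS} D. Kinderlehrer, G. Stampacchia, An Introduction to Variational Inequalities and Their Applications, Academic Press, 1980.
\bibitem{NJH} J. Ne\v cas, J. Jaru\v sek, J. Haslinger, On the solution of the variational inequality to the Signorini problem with small friction, Boll. Un. Mat. Ital. (5) 17-B (1980), 796--811.
\bibitem{Re} Y. Renard, A uniqueness criterion for the Signorini problem with Coulomb friction, SIAM J. Math. Anal. 38 (2006).
\bibitem{SP} E. Sanchez-Palencia, Non-Homogeneous Media and Vibration Theory, Springer, 1980.
\bibitem{Ta} L. Tartar, The General Theory of Homogenization, Springer, 2009.
\end{thebibliography}
\end{document}
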